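\documentclass[reqno,12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}

\title[Besov classes of arbitrary order]
{Besov classes of arbitrary order on finite- and infinite-dimensional spaces
and optimal constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We compare the $L^p$-modulus of smoothness of order $k$ on $\R^n$ with a modulus
defined through integration by parts, and show that the best constant has order
$n^{(k-1)/2}(1+n/p)^{1/2}$ for all $k$, $n$ and $1\le p\le\infty$.
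For Gaussian measures we obtain a dimension-free description of Besov classes
of every order by differences, including the case $p=1$.
\end{abstract}

\noindent
Keywords: Besov class, modulus of smoothness, $K$-functional, Gaussian measure, Whitney inequality

\noindent
MSC: primary 46E35, secondary 28C20, 41A63, 46G12

\section{Introduction}

The subject of this paper is the description of fractional smoothness through
integration by parts. It was proposed for Nikolskii--Besov classes in \cite{BKP} and
extended to all Besov classes of order $\alpha\in(0,1)$ by E.D.~Kosov \cite{Kos}.
Let $k\in\mathbb{N}$, $p\in[1,\infty]$, $1/p+1/q=1$, and $\Delta_hf(x):=f(x+h)-f(x)$.
For $f\in L^p(\R^n)$ consider the two moduli
$$
\omega_{k,p}(f,\varepsilon):=\sup_{|h|\le\varepsilon}\|\Delta_h^kf\|_p,
$$
$$
\sigma_{k,p}(f,\varepsilon):=\sup\Bigl\{\int_{\R^n}f\,\dv^k\Phi\,dx:\
\|\dv^k\Phi\|_q\le1,\ \|\Phi\|_q\le\varepsilon^k\Bigr\}.
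$$
Here $\Phi$ runs over smooth compactly supported fields of $k$-tensors,
tensors carry the Hilbert--Schmidt norm, and
$\dv^k\Phi=\sum\partial_{i_1}\cdots\partial_{i_k}\Phi_{i_1\ldots i_k}$.
The main theorem of \cite{Kos} concerns $k=1$, $p<\infty$ and gives
\begin{equation}\label{K1}
2^{-1}\omega_{1,p}(f,2\varepsilon)\le\sigma_{1,p}(f,\varepsilon)
\le2(1+\sqrt n+n)\,\omega_{1,p}(f,\varepsilon).
\end{equation}
For a centered Gaussian measure $\gamma$, the same paper introduces a modulus
$\sigma_{\gamma,p}$ by means of the Gaussian divergence and compares it with
$$
a_{\gamma,p}(f,t):=\Bigl(\iint|f(e^{-t}x+\sqrt{1-e^{-2t}}y)-f(x)|^p\,\gamma(dx)\gamma(dy)\Bigr)^{1/p}.
$$
Denoting by $m_r$ the $L^r$-norm of a standard normal variable, one has
\begin{equation}\label{K2}
a_{\gamma,p}(f,t)\le2\sigma_{\gamma,p}\bigl(f,m_p\sqrt{t/2}\bigr),\qquad
\sigma_{\gamma,p}(f,\varepsilon)\le(1+m_q)\,a_{\gamma,p}(f,\varepsilon^2).
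\end{equation}
The first bound holds for $1\le p<\infty$. The second requires $p>1$,
and its constant is unbounded as $p\to1$.

Our first main result (Theorem \ref{T-main}) extends \eqref{K1} to every order of smoothness,
with a constant whose dependence on both $n$ and $p$ is optimal.
Let $M_k(n,p)$ be the least number $M$ such that
$\sigma_{k,p}(f,\varepsilon)\le M\omega_{k,p}(f,\varepsilon)$ for all $f$ and $\varepsilon$. Then
$$
c(k)\,n^{(k-1)/2}\sqrt{1+n/p}\le M_k(n,p)\le C(k)\,n^{(k-1)/2}\sqrt{1+n/p}
$$
for all $k,n\in\mathbb{N}$ and $p\in[1,\infty]$.
For $k=1$ we also find the exact asymptotics (Theorem \ref{T-first}); in particular,
$M_1(n,p)=m_p^{-1}\sqrt n+O(\sqrt{\ln n})$ as $n\to\infty$ for each fixed $p<\infty$.
We do not determine the exact value of $M_k(n,p)$, and we do not optimize the dependence on $k$.

The second main result (Theorem \ref{T-gauss}) is dimension-free.
We define a Gaussian difference of order $k$ by splitting the noise into $k$ independent parts
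and resampling each of them. Its $L^p$-norm $a^\gamma_{k,p}$ and the Gaussian
modulus $\sigma^\gamma_{k,p}$ of order $k$ satisfy
$$
c(k)\,p^{-k/2}a^\gamma_{k,p}(f,\varepsilon)\le\sigma^\gamma_{k,p}(f,\varepsilon)
\le C(k)\,a^\gamma_{k,p}(f,\varepsilon),\qquad 1\le p<\infty,\quad0<\varepsilon\le1/2.
$$
This describes Gaussian Besov classes of every order $\alpha>0$ by differences, with no
exception for $p=1$.

Let us comment on earlier work. The modulus $\sigma_{k,p}$ is a dual form of the
$K$-functional $\inf_g(\|f-g\|_p+\varepsilon^k\|\nabla^kg\|_p)$, and our upper bounds
are obtained by estimating this functional. Its equivalence to $\omega_{k,p}$ with constants
depending on $n$ is classical (see \cite{JS} and \cite[Chapter 5]{BS}).
For Gaussian measures, first order results with $p\ge2$ can be found in
\cite{GT}; see also \cite{GY}. The main difficulty is at $p=1$. The operator
$f\mapsto\nabla^k(f*\gamma_n)$, with $\gamma_n$ the standard Gaussian measure, has norm of order
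$n^{k/2}$ on $L^1(\R^n)$, so Gaussian averaging cannot give a dimension-free bound.
For indicators of sets and $k=1$, this obstacle was overcome by random thresholding in
\cite{KNOW} and \cite{Nee}. Combined with the coarea formula, Neeman's theorem \cite{Nee}
essentially contains the case $k=p=1$ of our Gaussian estimate, and
Lemma \ref{L-quant} below is an $L^p$-version of his construction.
Nonlinear smoothing in $L^1$ has also been used in the study of metric cotype \cite{CWX}.

For $k\ge2$ level sets are of no help, and we argue differently.
We prove a dimension-free Whitney inequality in $L^1(\gamma_n)$
(for Whitney inequalities on convex bodies and the growth of their constants
see \cite{Br} and \cite{BK}). It provides local polynomial approximations, which we
glue by a smooth substitute for the median of three polynomials.
The idea that the median of three samples improves integrability is borrowed from
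robust statistics. Large values of $p$ require a separate argument, based on
perturbing the covariance of a Gaussian kernel.

In what follows, $c$ and $C$ denote positive constants that depend only on $k$ and may change
from line to line. The symbol $|\cdot|$ stands for the Euclidean or Hilbert--Schmidt norm,
and $\PP$ for the space of polynomials of degree less than $k$.
The letters $Z,Z_i,Z_i'$ denote independent random vectors with law $\gamma_n$. We put
$$
P_tF(x):=\E F(x+\sqrt tZ),\qquad T_rF(x):=\E F(rx+\sqrt{1-r^2}Z),\quad 0\le r\le1.
$$
Note that the Ornstein--Uhlenbeck operators $T_r$ are indexed by the correlation.

\section{Differences and local approximation by polynomials}

This section contains a dimension-free estimate common to Lebesgue and Gaussian measures.
Either $\mu$ is Lebesgue measure on $\R^n$, $\varepsilon>0$ and $\rho=1$,
or $\mu=\gamma_n$, $0<\varepsilon\le1/2$ and $\rho=\sqrt{1-\varepsilon^2}$.

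\begin{definition}\label{D-sigma}
For $\Phi\in C_0^\infty(\R^n,(\R^n)^{\otimes k})$ define $\dv_\mu^k\Phi$ by the identity
$\int g\,\dv^k_\mu\Phi\,d\mu=(-1)^k\int\langle\nabla^kg,\Phi\rangle\,d\mu$ for smooth $g$.
For $f\in L^p(\mu)$ let
$$
\sigma^\mu_{k,p}(f,\varepsilon):=\sup\Bigl\{\int f\,\dv_\mu^k\Phi\,d\mu:\
\|\dv_\mu^k\Phi\|_q\le1,\ \|\Phi\|_q\le\varepsilon^k\Bigr\}.
$$
\end{definition}

If $g\in C^k(\R^n)$, or if $k=1$ and $g$ is Lipschitz, integration by parts gives
\begin{equation}\label{Kfun}
\sigma^\mu_{k,p}(f,\varepsilon)\le\|f-g\|_p+\varepsilon^k\|\nabla^kg\|_p.
\end{equation}

\begin{definition}\label{D-a}
On the space of points $(y,z_1,\ldots,z_k,z_1',\ldots,z_k')$ with the measure
$\mathbf m:=\mu\otimes\gamma_n^{\otimes2k}$ put, for $S\subset\{1,\ldots,k\}$,
$$
x_S:=\rho y+\frac{\varepsilon}{\sqrt k}\Bigl(\sum_{i\notin S}z_i+\sum_{i\in S}z_i'\Bigr),
\qquad Df:=\sum_S(-1)^{|S|}f(x_S),
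$$
and let $a^\mu_{k,p}(f,\varepsilon):=\|Df\|_{L^p(\mathbf m)}$.
\end{definition}

Each $x_S$ maps $\mathbf m$ to $\mu$, and
$Df=(-1)^k\Delta_{h_1}\cdots\Delta_{h_k}f(x_\emptyset)$ with $h_i=\varepsilon(z_i'-z_i)/\sqrt k$.
In particular, $D$ vanishes on $\PP$.
The moduli $\sigma^\mu_{k,p}$, $a^\mu_{k,p}$ and $\omega_{k,p}$ are seminorms in $f$ bounded by
$2^k\|f\|_p$. So for $p<\infty$ it suffices to compare them on $C_0^\infty(\R^n)$.

We use the following standard facts (see \cite{GM}).

(G1) The operator $T_r$ multiplies Hermite polynomials of degree $l$ by $r^l$, and
$\|T_rF\|_s\le\|F\|_p$ whenever $1\le p\le s$ and $r^2(s-1)\le p-1$.
For $Q\in\PP$ one has $\|\nabla^jQ\|_2\le C\|Q\|_2\le C\|Q\|_1$. All norms here are
taken with respect to $\gamma_n$.

(G2) For functions $G$ with values in a Euclidean space, Bessel's inequality gives
$$
|\nabla^jP_tG|^2\le j!\,t^{-j}P_t|G|^2,\qquad
\bigl|\E\,Z_1\otimes\cdots\otimes Z_j\otimes G(Z_1,\ldots,Z_j)\bigr|^2\le\E|G|^2.
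$$

(G3) For $r\ge1$, $L\ge0$ and every $k$-tensor $A$ one has
$$
c\sqrt r\le m_r\le\sqrt r,\qquad c\sqrt{n+r}\le\||Z|\|_r\le\sqrt{n+r},
$$
$$
\mathbb P(|Z|>\E|Z|+L)\le e^{-L^2/2},\qquad
\|\langle A,Z_1\otimes\cdots\otimes Z_k\rangle\|_r\le r^{k/2}|A|.
$$

Our first lemma is the Whitney inequality mentioned in the introduction.

\begin{lemma}\label{L-whitney}
Put $W_S:=k^{-1/2}(\sum_{i\notin S}Z_i+\sum_{i\in S}Z_i')$ and
$D_0F:=\sum_S(-1)^{|S|}F(W_S)$. If $1\le p\le2$ and $F\in L^p(\gamma_n)$, then
$$
\dist_p(F,\PP):=\inf_{Q\in\PP}\|F-Q\|_{L^p(\gamma_n)}\le C\|D_0F\|_p.
$$
\end{lemma}

\begin{proof}
The vectors $W:=W_\emptyset$ and $W_S$ are standard Gaussian with correlation $1-|S|/k$.
Hence $\E[D_0F\,|\,W]=AF(W)$, where
$$
A=I-B,\qquad B=\sum_{j=1}^k(-1)^{j+1}\binom kjT_{1-j/k}.
$$
On Hermite polynomials of degree $l$ the operator $A$ is the multiplication by
$\sum_{j=0}^k(-1)^j\binom kj(1-j/k)^l$. By inclusion and exclusion, this is the probability
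that $l$ independent uniform elements of $\{1,\ldots,k\}$ cover this set.
It is at least $k!/k^k$ for $l\ge k$. Thus $\dist_2(F,\PP)\le C\|AF\|_2$ on $L^2(\gamma_n)$.

Let $r_0:=1+(4k+1)^{-1}$ and choose $N=N(k)$ with $(1-1/k)^{2N}\le r_0-1$.
By (G1), the operator $B^N$ maps $L^{r_0}$ to $L^2$ with norm at most $C$.
Since $I-B^N=(I+B+\cdots+B^{N-1})A$, for $r_0\le r\le2$ and $F\in L^r(\gamma_n)$ we get
\begin{equation}\label{wr}
\dist_r(F,\PP)\le\|F-B^NF\|_r+C\|B^NAF\|_2\le C\|AF\|_r.
\end{equation}

Now let $1\le p\le2$ and $F\notin\PP$. After subtracting a best approximation and normalizing,
we have $\|F\|_p=\dist_p(F,\PP)=1$. We must show that $\delta:=\|D_0F\|_p\ge c$.
Take the conditional expectation given $W$ in the inequality
$|F(W)|^{1/2}\le|D_0F|^{1/2}+\sum_{S\ne\emptyset}|F(W_S)|^{1/2}$. This gives
$$
|F|^{1/2}\le u+v,\qquad u(W):=\E\bigl[|D_0F|^{1/2}\,|\,W\bigr],\quad
v:=\sum_{S\ne\emptyset}T_{1-|S|/k}|F|^{1/2}.
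$$
By Jensen's inequality, $\|u^2\|_p\le\delta$. Let $s:=p(1+1/(2k))$. Then
$2s-1\le(1+1/k)(2p-1)$, so (G1) yields $\|v\|_{2s}\le2^k\||F|^{1/2}\|_{2p}=2^k$.
The functions $F_1:=FI_{\{u>v\}}$ and $F_2:=F-F_1$ therefore satisfy
$\|F_1\|_p\le4\delta$ and $\|F_2\|_s\le C$. Consequently,
$$
\|AF_2\|_p\le\|AF\|_p+2^k\|F_1\|_p\le C\delta,\qquad\|AF_2\|_s\le C.
$$
The harmonic mean of $p$ and $s$ equals $pr_0$. By H\"older's inequality,
$\|AF_2\|_r\le C\delta^{1/2}$ for $r:=\min(pr_0,2)$. Since $r\ge\max(p,r_0)$, estimate \eqref{wr} gives
$$
1=\dist_p(F,\PP)\le\|F_1\|_p+\dist_r(F_2,\PP)\le4\delta+C\delta^{1/2}.
$$
Hence $\delta\ge c$.
\end{proof}

Write $\nabla_\varepsilon:=\varepsilon\nabla$. For each $x\in\R^n$ the formula
$$
|Q|_x^2:=\sum_{j=0}^{k-1}|\nabla_\varepsilon^jQ(x)|^2
$$
defines a Euclidean norm on $\PP$. The next lemma provides our substitute for the median.
Its essential feature is that the right-hand side contains no squares $r_i^2$.

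\begin{lemma}\label{L-three}
To every triple $Q_1,Q_2,Q_3\in\PP$ one can assign, in a Borel way, a smooth function $G$
such that for all $R\in\PP$, $x\in\R^n$ and $0\le l\le k$
$$
|\nabla_\varepsilon^l(G-R)(x)|^2\le C(r_1r_2+r_1r_3+r_2r_3),\qquad r_i:=|Q_i-R|_x.
$$
\end{lemma}

\begin{proof}
If the three polynomials coincide, take $G=Q_1$. Otherwise put
$$
d_1(x):=|Q_2-Q_3|_x^2,\quad d_2(x):=|Q_1-Q_3|_x^2,\quad d_3(x):=|Q_1-Q_2|_x^2.
$$
Then $d:=d_1+d_2+d_3$ is positive everywhere. Let $w_i:=d_i/d$ and $G:=\sum_iw_iQ_i$.

For $Q\in\PP$ the mapping $J:=(\nabla_\varepsilon^jQ)_{j<k}$ satisfies
$|\nabla_\varepsilon^lJ|\le|J|$, because $\nabla^kQ=0$.
As $|Q|_x^2=|J(x)|^2$, the Leibniz rule gives $|\nabla_\varepsilon^ld_i|\le2^ld_i$, and hence
$|\nabla_\varepsilon^ld|\le2^ld$. Differentiating the identity $w_id=d_i$, we find by induction that
$|\nabla_\varepsilon^lw_i|\le Cw_i$ for $l\le k$. Since $G-R=\sum_iw_i(Q_i-R)$, it follows that
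$$
|\nabla_\varepsilon^l(G-R)(x)|\le C\sum_iw_i(x)r_i.
$$
Assume that $r_1\le r_2\le r_3$. If $r_3\le2r_2$, the last sum is at most $2r_2$.
If $r_3>2r_2$, then $d_3(x)\le4r_2^2$ and $d(x)\ge d_1(x)\ge r_3^2/4$. In this case
$w_3(x)r_3\le16r_2^2/r_3\le8r_2$, so the sum is at most $9r_2$.
It remains to note that $r_2^2\le r_2r_3$.
\end{proof}

\begin{lemma}\label{L-glue}
Let $1\le p\le2$ and $f\in C_0^\infty(\R^n)$. Then there is $g\in C^k(\R^n)$ such that
$$
\|f-g\|_p+\varepsilon^k\|\nabla^kg\|_p\le Ca^\mu_{k,p}(f,\varepsilon).
$$
\end{lemma}

\begin{proof}
Let $\nu_y$ be the law of $\rho y+\varepsilon Z$. The measure $\mu(dy)\nu_y(dx)$ is symmetric in $x$ and $y$.
Let $y\mapsto Q_y\in\PP$ be a Borel selection of best approximations to $f$ in $L^p(\nu_y)$.
We apply Lemma \ref{L-whitney} to the functions $f(\rho y+\varepsilon\,\cdot)$ and integrate in $y$:
\begin{equation}\label{local}
\Bigl(\iint|f(x)-Q_y(x)|^p\,\nu_x(dy)\mu(dx)\Bigr)^{1/p}\le Ca^\mu_{k,p}(f,\varepsilon).
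\end{equation}
Since $\|Q_y\|_{L^p(\nu_y)}\le2\sup|f|$ and $\PP$ is finite-dimensional, $|Q_y|_x$ is bounded by
a polynomial in $|x|$ and $|y|$. This justifies the differentiations under the integral sign below.

For $\bar y=(y_1,y_2,y_3)$ let $G_{\bar y}$ be the function assigned to $Q_{y_1},Q_{y_2},Q_{y_3}$
in Lemma \ref{L-three}, and set
$$
g(x):=\int G_{\bar y}(x)\,\nu_x^{\otimes3}(d\bar y).
$$
Fix $R\in\PP$. Then $g(x)-R(x)=\Gamma(x,x)$, where
$\Gamma(x,x'):=\int(G_{\bar y}-R)(x)\,\nu_{x'}^{\otimes3}(d\bar y)$.
In the variable $x'$ this is a Gaussian convolution on $\R^{3n}$, composed with the linear mapping
$x'\mapsto\rho(x',x',x')$ of norm at most $\sqrt3$. So, for $j,l\le k$, we obtain from (G2) and
Lemma \ref{L-three} that at $x'=x$
$$
|\nabla_{\varepsilon,x'}^j\nabla_{\varepsilon,x}^l\Gamma|^2
\le C\int|\nabla_\varepsilon^l(G_{\bar y}-R)(x)|^2\,\nu_x^{\otimes3}(d\bar y)
\le C\Bigl(\int|Q_y-R|_x\,\nu_x(dy)\Bigr)^2.
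$$
The last step uses the independence of $y_1,y_2,y_3$. As $\nabla^kR=0$, the chain rule yields
$$
|g(x)-R(x)|+|\nabla_\varepsilon^kg(x)|\le C\int|Q_y-R|_x\,\nu_x(dy).
$$
Taking $R=Q_{y'}$ and averaging over $y'$, we arrive at
\begin{multline}\label{pointwise}
|f(x)-g(x)|+|\nabla_\varepsilon^kg(x)|\\
\le\int|f(x)-Q_{y'}(x)|\,\nu_x(dy')+C\iint|Q_y-Q_{y'}|_x\,\nu_x(dy)\nu_x(dy').
\end{multline}

Consider the measure $\Pi:=\mu(dx)\nu_x(dy)\nu_x(dy')$. Its conditional law in $x$, given $(y,y')$,
is Gaussian with covariance $\varepsilon^2(1+\rho^2)^{-1}I$. With respect to this law, (G1) shows that
the $L^2$-norm of $x\mapsto|Q|_x$ is at most $C$ times the $L^1$-norm of $Q$, for every $Q\in\PP$.
Since $1\le p\le2$, we conclude that
$$
\int|Q_y-Q_{y'}|_x^p\,d\Pi\le C\int|Q_y(x)-Q_{y'}(x)|^p\,d\Pi\le C\int|f(x)-Q_y(x)|^p\,d\Pi.
$$
Now \eqref{pointwise}, Jensen's inequality and \eqref{local} give the assertion.
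\end{proof}

\begin{theorem}\label{T-core}
For every $p\in[1,\infty)$ and $f\in L^p(\mu)$ one has
$$
cp^{-k/2}a^\mu_{k,p}(f,\varepsilon)\le\sigma^\mu_{k,p}(f,\varepsilon)\le Ca^\mu_{k,p}(f,\varepsilon).
$$
\end{theorem}

\begin{proof}
We may assume that $f\in C_0^\infty(\R^n)$. Write $a:=a^\mu_{k,p}(f,\varepsilon)$.
Conditional expectations are taken with respect to $\mathbf m$.

For $p\le2$ the upper bound follows from Lemma \ref{L-glue} and \eqref{Kfun}.
Let $p>2$ and $Uf(y):=\E f(\rho y+\varepsilon Z)$. Gaussian integration by parts gives
$$
\varepsilon^k\nabla^kUf(y)=\rho^kk^{k/2}\,\E\bigl[f(x_\emptyset)\,z_1\otimes\cdots\otimes z_k\,|\,y\bigr].
$$
Here $f(x_\emptyset)$ can be replaced by $Df$, since $x_S$ does not depend on $z_i$ for $i\in S$.
By (G2) and Jensen's inequality, $\varepsilon^k\|\nabla^kUf\|_p\le Ca$.
Next, $\E[Df\,|\,x_\emptyset]=(f-Bf)(x_\emptyset)$ with $B=\sum_{j=1}^k(-1)^{j+1}\binom kjS_j$,
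where $S_j=P_{2j\varepsilon^2/k}$ for Lebesgue measure and $S_j=T_{1-j\varepsilon^2/k}$ for $\gamma_n$.
Therefore $g:=B^kf$ satisfies $\|f-g\|_p\le C\|f-Bf\|_p\le Ca$.
Every product of $k$ operators $S_j$ has the form $VU$, where $V$ is a heat or an Ornstein--Uhlenbeck
operator, respectively. In the Gaussian case this holds because
$(1-\varepsilon^2/k)^k\le e^{-\varepsilon^2}\le\rho$ for $\varepsilon\le1/2$.
As $|\nabla^kVUf|\le V|\nabla^kUf|$, we get $\varepsilon^k\|\nabla^kg\|_p\le Ca$, and \eqref{Kfun} applies.

For the lower bound we iterate the rotation argument of Maurey and Pisier \cite{Pis},
in the dual form used in \cite{Kos}. For $\theta\in[0,\pi/2]^k$ put
$$
x_\theta:=\rho y+\frac\varepsilon{\sqrt k}\sum_i(z_i\cos\theta_i+z_i'\sin\theta_i),\qquad
v_\theta:=\bigotimes_{i=1}^k(z_i'\cos\theta_i-z_i\sin\theta_i).
$$
Integrating $\partial_{\theta_1}\cdots\partial_{\theta_k}g(x_\theta)$ over the cube, for smooth $g$ we have
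$$
Dg=(-\varepsilon/\sqrt k)^k\int\langle\nabla^kg(x_\theta),v_\theta\rangle\,d\theta.
$$
Let $\psi\in C_0^\infty((\R^n)^{2k+1})$ and $\|\psi\|_{L^q(\mathbf m)}\le1$. The field
$$
\Phi(x):=(\varepsilon/\sqrt k)^k\int\E[\psi v_\theta\,|\,x_\theta=x]\,d\theta
$$
is smooth and compactly supported, as is seen by using $x_\theta$ as a variable instead of $y$.
By construction, $\int\psi\,Dg\,d\mathbf m=\int g\,\dv_\mu^k\Phi\,d\mu$ for smooth $g$.
Hence $\|\dv_\mu^k\Phi\|_q\le2^k$. The factors of $v_\theta$ are standard Gaussian vectors,
independent of each other and of $x_\theta$. So, by (G3), for each tensor field $\Psi\in L^p(\mu)$
$$
\int\langle\Psi,\Phi\rangle\,d\mu\le C\varepsilon^k\sup_\theta\|\langle\Psi(x_\theta),v_\theta\rangle\|_{L^p(\mathbf m)}
\le C\varepsilon^kp^{k/2}\|\Psi\|_p,
$$
that is, $\|\Phi\|_q\le Cp^{k/2}\varepsilon^k$. Thus
$\int\psi\,Df\,d\mathbf m\le Cp^{k/2}\sigma^\mu_{k,p}(f,\varepsilon)$, and we take the supremum over $\psi$.
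\end{proof}

\section{Besov classes of arbitrary order on $\R^n$}

Here we work with Lebesgue measure and estimate $M_k(n,p)$. By dilation,
it is enough to compare $\sigma_{k,p}$ and $\omega_{k,p}$ for a single value of $\varepsilon$.
We begin with three elementary observations; the last of them is classical (see \cite[Chapter 5]{BS}).

\begin{lemma}\label{L-elem}
Let $1\le p\le\infty$ and $f\in L^p(\R^n)$. Then

{\rm(i)} $2^{-k}\omega_{k,p}(f,2\varepsilon)\le\sigma_{k,p}(f,\varepsilon)$;

{\rm(ii)} $\|\nabla^kf\|_p\le M_k(n,p)\sup_{|e|=1}\|\partial_e^kf\|_p$ if $f\in C_0^\infty(\R^n)$;

{\rm(iii)} $\|\Delta_{h_1}\cdots\Delta_{h_k}f\|_p\le C\omega_{k,p}(f,\delta)\prod_i(1+|h_i|/\delta)$
for all $h_i\in\R^n$ and $\delta>0$.
\end{lemma}

\begin{proof}
(i) Let $\psi\in C_0^\infty(\R^n)$, $\|\psi\|_q\le1$ and $|h|\le2\varepsilon$. The field
$$
\Phi(x):=(-h/2)^{\otimes k}\int_{[0,1]^k}\psi\bigl(x-(s_1+\cdots+s_k)h\bigr)\,ds
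$$
has $\|\Phi\|_q\le\varepsilon^k$ and $\dv^k\Phi=2^{-k}\Delta_{-h}^k\psi$.
Hence $2^{-k}\int\psi\,\Delta_h^kf\,dx\le\sigma_{k,p}(f,\varepsilon)$.

(ii) If $\|\Phi\|_q\le1$, the field $\varepsilon^k\Phi$ is admissible for all small $\varepsilon$.
So $\liminf_{\varepsilon\to0}\varepsilon^{-k}\sigma_{k,p}(f,\varepsilon)\ge\|\nabla^kf\|_p$,
while $\omega_{k,p}(f,\varepsilon)\le\varepsilon^k\sup_{|e|=1}\|\partial_e^kf\|_p$.

(iii) The operator $\Delta_h$ is a sum of $N$ translates of $\Delta_{h/N}$. This reduces the claim to
the case $|h_i|\le\delta$ and also shows that $\omega_{k,p}(f,k\delta)\le k^k\omega_{k,p}(f,\delta)$.
The product $\prod_i\Delta_{(1-j/i)h_i}$ vanishes for $j=1,\ldots,k$. Expand it into translations,
multiply by $(-1)^j\binom kj$ and sum over $j=0,\ldots,k$. We obtain
$$
\Delta_{h_1}\cdots\Delta_{h_k}f(x)=\sum_S(-1)^{|S|}\Delta_{h_S}^kf\Bigl(x+\sum_{i\in S}h_i\Bigr),
\qquad h_S:=-\sum_{i\in S}h_i/i,
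$$
and $|h_S|\le k\delta$.
\end{proof}

The case $k=1$ is treated by averaging quantiles. For $p=1$ the weight $w$ below
corresponds to the one chosen in \cite{Nee}. All constants in the next three statements are absolute.

\begin{lemma}\label{L-quant}
Let $1\le p<\infty$ and let $f$ be a bounded Borel function on $\R^n$. There is a Lipschitz function
$g$ such that, for almost every $x$ and all $b\in\R$,
$$
|g(x)-b|\le C\|f(x+Z)-b\|_p,\qquad|\nabla g(x)|\le m_p^{-1}\|f(x+Z)-b\|_p,
$$
where the norms are taken with respect to $Z$.
\end{lemma}

\begin{proof}
Let $\xi$ be a standard normal variable with density $\phi$ and distribution function $\Lambda$. Put
$$
u(x,r):=\min\{s:\ \mathbb P(f(x+Z)\le s)\ge\Lambda(r)\}.
$$
Then $u(x,\xi)$ and $f(x+Z)$ have the same law. We use the shift inequality (see \cite{KL}):
$\gamma_n(A)\ge\Lambda(r+|h|)$ implies $\gamma_n(A-h)\ge\Lambda(r)$.
It shows that $u(x+h,r)\le u(x,r+|h|)$. Define
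$$
w(r):=m_p^{-p}\int_{|r|}^\infty s^{p-1}\phi(s)\,ds,\qquad g(x):=\int_\R u(x,r)w(r)\,dr.
$$
The function $w$ is a probability density, so
$$
g(x+h)-g(x)\le\int_\R(u(x,r)-b)\bigl(w(r-|h|)-w(r)\bigr)\,dr.
$$
Since $u$ is bounded and $w'\in L^1(\R)$, the function $g$ is Lipschitz. Let $N:=\|u(x,\xi)-b\|_p$.
At points of differentiability H\"older's inequality gives
$$
|\nabla g(x)|\le m_p^{-p}\,\E\bigl[(u(x,\xi)-b)|\xi|^{p-1}\mathrm{sign}\,\xi\bigr]\le m_p^{-1}N.
$$
If $p\le2$, then $w\le C\phi$, whence $|g(x)-b|\le CN$. If $p>2$, we write
$$
g(x)-b=m_p^{-p}\int_0^\infty s^{p-1}\phi(s)\int_{-s}^s(u(x,r)-b)\,dr\,ds.
$$
By monotonicity, the inner integral is at most $2s(|u(x,s)-b|+|u(x,-s)-b|)$ in absolute value.
As $pq=p+q$, we get $|g(x)-b|\le2N(m_{p+q}/m_p)^p$. Finally, by (G1),
$(m_{p+q}/m_p)^p\le(1+q/(p-1))^{p/2}\le e^2$.
\end{proof}

Let $\varkappa_{n,p}:=m_p^{-1}\||Z|\|_p$. By (G3), this number is comparable to $\sqrt{1+n/p}$.

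\begin{theorem}\label{T-first}
For $1\le p<\infty$ one has
$$
\varkappa_{n,p}\le M_1(n,p)\le\varkappa_{n,p}+C\sqrt{1+\ln\varkappa_{n,p}}.
$$
In addition, $1\le M_1(n,\infty)\le2$.
\end{theorem}

\begin{proof}
Let $p<\infty$ and $\varkappa:=\varkappa_{n,p}\ge1$. A radial function satisfies
$\|\nabla f\|_p=\varkappa\|\partial_ef\|_p$ for every unit vector $e$, so
Lemma \ref{L-elem}(ii) gives the lower bound.

For the upper bound let $f\in C_0^\infty(\R^n)$ and $\omega:=\omega_{1,p}(f,1)$. Put
$L:=2\sqrt{p\ln\varkappa}$ and $s:=(\||Z|\|_p+L)^{-1}$. We apply Lemma \ref{L-quant} to
$f(s\,\cdot)$, dilate back, and take $b=f(x)$. By \eqref{Kfun},
$$
\sigma_{1,p}(f,1)\le\bigl(C+(sm_p)^{-1}\bigr)\bigl(\E\|\Delta_{sZ}f\|_p^p\bigr)^{1/p}.
$$
By subadditivity, $\|\Delta_hf\|_p\le(1+|h|I_{\{|h|>1\}})\omega$. According to (G3),
$\mathbb P(s|Z|>1)\le\varkappa^{-2p}$ and $\|s|Z|\|_{2p}\le C$. Hence, by the Cauchy--Schwarz
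inequality, the last factor is at most $(1+C/\varkappa)\omega$.
Since $(sm_p)^{-1}\le\varkappa+C\sqrt{\ln\varkappa}$, the upper bound follows.

For $p=\infty$ the lower bound again comes from Lemma \ref{L-elem}(ii).
In the upper bound we may assume that $f$ is continuous: replace $f$ by $P_tf$, which does not increase
$\omega:=\omega_{1,\infty}(f,1)$, and let $t\to0$. Then $|f(x)-f(y)|\le(1+|x-y|)\omega$.
So the $\omega$-Lipschitz function $g(x):=\inf_y(f(y)+\omega|x-y|)$ satisfies
$f-\omega\le g\le f$, and \eqref{Kfun} applies.
\end{proof}

For $k\ge2$ and large $p$ we need to gain a factor of order $\min(p,n)^{-1/2}$.
It comes from the following estimate for the Hessian.

\begin{lemma}\label{L-hess}
Let $2\le m\le p\le\infty$, $m<\infty$, $F\in L^p(\R^n)$, and
$$
N(x):=\bigl(\E|F(x+Z)+F(x-Z)-2F(x)|^m\bigr)^{1/m}.
$$
Then $\|\nabla^2P_tF\|_p\le Ct^{-1}\|N\|_p$ for $1\le t\le\sqrt m$.
\end{lemma}

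\begin{proof}
Applying (G2) at the origin to the function $z\mapsto\frac12(F(x+z)+F(x-z))-F(x)$, we get
$|\nabla^2P_1F|\le N$. Hence
\begin{equation}\label{base}
\|\nabla^2P_tF\|_p\le\|N\|_p,\qquad t\ge1.
\end{equation}

For a positive definite matrix $\Sigma$ write $E_\Sigma F(x):=\E F(x+\Sigma^{1/2}Z)$.
Let $B\ge0$ be a symmetric matrix with eigenvalues $b_i$, and let $L_B$ be the density of
the law of $(I+B)^{1/2}Z$ with respect to $\gamma_n$. If $0<\eta\le1$ and $\eta|B|\le1/2$, then
\begin{equation}\label{tilt}
\E L_B(Z)^{1+\eta}=\prod_i(1+b_i)^{-\eta/2}(1-\eta b_i)^{-1/2}\le\exp(\eta|B|^2).
\end{equation}
Here we used that $\ln(1+b)\ge b-b^2/2$ for $b\ge0$ and $-\ln(1-u)\le u+u^2$ for $0\le u\le1/2$.

Fix $2\le t\le\sqrt m$ and a number $\beta\in(0,1/8]$ to be chosen later. Let $B\ge0$ and $|B|=\beta t$.
By \eqref{tilt} with $\eta=1/(m-1)$, we have $\|L_B\|_{m/(m-1)}\le2$. As $L_B$ is even,
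H\"older's inequality gives $|E_{I+B}F-F|\le N$. Also $|P_1F-F|\le N$.
Subtracting and applying $P_{t-1}$, we see that the function
$\varphi(s):=E_{tI+sB}F(x)$ satisfies
$$
|\varphi(1)-\varphi(0)|\le2P_{t-1}N(x).
$$
With $\mathcal D:=\sum B_{ij}\partial_i\partial_j$ we have
$$
\varphi'(0)=\tfrac12\langle B,\nabla^2P_tF(x)\rangle,\qquad
\varphi''(s)=\tfrac14E_{tI/4+sB}\,\mathcal D^2P_{3t/4}F(x).
$$
Let $H:=\nabla^2P_{t/2}F$. By (G2),
$$
|\mathcal D^2P_{3t/4}F|\le|B|^2|\nabla^2P_{t/4}H|\le C\beta^2t\,(P_{t/4}|H|^2)^{1/2}.
$$
For $0\le s\le1$ we have $|4sB/t|\le1/2$. So \eqref{tilt} with $\eta=1$ shows that
$E_{tI/4+sB}u\le2(P_{t/4}u^2)^{1/2}$ for $u\ge0$. Therefore
$|\varphi''(s)|\le C\beta^2t(P_{t/2}|H|^2(x))^{1/2}$, and Taylor's formula yields
$$
|\langle B,\nabla^2P_tF(x)\rangle|\le4P_{t-1}N(x)+C\beta^2t\,(P_{t/2}|H|^2(x))^{1/2}.
$$
The right-hand side does not depend on $B$. For each $x$, we take $B$ proportional first to the
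positive and then to the negative part of $\nabla^2P_tF(x)$. Passing to $L^p$-norms and using $p\ge2$,
we obtain
$$
t\|\nabla^2P_tF\|_p\le8\beta^{-1}\|N\|_p+C_0\beta\,\tfrac t2\|\nabla^2P_{t/2}F\|_p
$$
with an absolute constant $C_0$. Choose $\beta$ so that $C_0\beta\le1/2$.
By \eqref{base}, the number $K:=\sup_{1\le t\le\sqrt m}t\|\nabla^2P_tF\|_p$ is finite and satisfies
$K\le C\|N\|_p+K/2$. This proves the claim.
\end{proof}

We can now prove the main result for Lebesgue measure.

\begin{theorem}\label{T-main}
Let $k,n\in\mathbb{N}$ and $1\le p\le\infty$. For all $f\in L^p(\R^n)$ and $\varepsilon>0$,
$$
2^{-k}\omega_{k,p}(f,2\varepsilon)\le\sigma_{k,p}(f,\varepsilon)
\le Cn^{(k-1)/2}\sqrt{1+n/p}\ \omega_{k,p}(f,\varepsilon).
$$
Moreover, $M_k(n,p)\ge cn^{(k-1)/2}\sqrt{1+n/p}$. The constants $c$ and $C$ depend only on $k$.
\end{theorem}

\begin{proof}
The first inequality is Lemma \ref{L-elem}(i), and the case $k=1$ is covered by Theorem \ref{T-first}.
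Let $k\ge2$.

{\it Upper bound for $p\le2$.} For any $p<\infty$, Theorem \ref{T-core} and Lemma \ref{L-elem}(iii) give
\begin{equation}\label{dil}
\sigma_{k,p}(f,\varepsilon)\le C\,\bigl\|1+\varepsilon|Z|/\delta\bigr\|_p^k\,\omega_{k,p}(f,\delta),
\qquad\delta>0.
\end{equation}
For $p\le2$ and $\delta=\varepsilon$ this yields $M_k(n,p)\le Cn^{k/2}$, as required.

{\it Upper bound for $p>2$.} Let $\varepsilon=\sqrt n$, $\omega:=\omega_{k,p}(f,\sqrt n)$, and
$m:=\max(2,\min(p,n))$. Then $2\le m\le p$, $m\le2n$ and $n/m\le1+n/p$.
We apply Lemma \ref{L-hess} with $t=\sqrt m$ to $F=\Delta_{z_1}\cdots\Delta_{z_{k-2}}f$.
By Minkowski's inequality, Lemma \ref{L-elem}(iii) and (G3),
$$
\|\nabla^2P_tF\|_p\le Cm^{-1/2}\bigl(\E\|\Delta_Z^2F\|_p^m\bigr)^{1/m}
\le Cm^{-1/2}\omega\prod_{i=1}^{k-2}(1+|z_i|/\sqrt n).
$$
Put $\tau:=t+k-2$. Gaussian integration by parts shows that
$$
\nabla^kP_\tau f(x)=\E\bigl[Z_1\otimes\cdots\otimes Z_{k-2}\otimes
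\nabla^2P_t\Delta_{Z_1}\cdots\Delta_{Z_{k-2}}f(x)\bigr].
$$
Hence $\|\nabla^kP_\tau f\|_p\le Cm^{-1/2}\omega$ by (G2) and Minkowski's inequality.
The function $g:=f-(I-P_\tau)^kf$ is a linear combination of $P_{j\tau}f$, $1\le j\le k$.
Thus $\|\nabla^kg\|_p\le Cm^{-1/2}\omega$, and by Lemma \ref{L-elem}(iii)
$$
\|f-g\|_p\le\E\|\Delta_{\sqrt\tau Z_1}\cdots\Delta_{\sqrt\tau Z_k}f\|_p\le Cm^{k/4}\omega.
$$
Since $k\ge2$, we have $m^{k/4}\le m^{(k-1)/2}\le Cn^{k/2}m^{-1/2}$.
So \eqref{Kfun} gives $M_k(n,p)\le Cn^{k/2}m^{-1/2}$, which is the desired bound.

{\it Lower bound for $p\le n$.} For $\eta\in\{-1,1\}^n$ choose numbers $r_\eta\in[1,2]$ linearly
independent over $\mathbb Q$. Fix a nonzero $\chi\in C_0^\infty(\R^n)$ and let
$$
f_R(x):=\chi(x/R)\sum_\eta\cos(r_\eta\langle\eta,x\rangle).
$$
As $R\to\infty$, the terms of $\nabla^kf_R$ containing derivatives of $\chi$ are $O(R^{n/p-1})$ in $L^p$.
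The frequencies $r_\eta\eta$ are rationally independent. So, by the Kronecker--Weyl theorem,
under the normalized measure $|\chi(x/R)|^pdx$ the phases $r_\eta\langle\eta,x\rangle$ modulo $2\pi$
converge in law to independent uniform variables $\vartheta_\eta$.
Lemma \ref{L-elem}(ii) and the compactness of the unit sphere give
$$
\Bigl\|\sum_\eta r_\eta^k\,\eta^{\otimes k}\cos\vartheta_\eta\Bigr\|_p\le M_k(n,p)
\sup_{|e|=1}\Bigl\|\sum_\eta r_\eta^k\langle\eta,e\rangle^k\cos\vartheta_\eta\Bigr\|_p.
$$
By the Khintchine--Kahane inequality, the left-hand side is at least $c2^{n/2}n^{k/2}$.
By Khintchine's inequality, applied twice, the norm on the right is at most
$C\sqrt p\,(\sum_\eta\langle\eta,e\rangle^{2k})^{1/2}\le C\sqrt p\,2^{n/2}$.
Thus $M_k(n,p)\ge cn^{k/2}p^{-1/2}$.

{\it Lower bound for $p>n$.} Lemma \ref{L-elem}(ii) implies $M_k(n,p)\ge1$, so we may assume that $n\ge k$.
We use the classical construction with random signs. Consider the form
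$$
L(x^1,\ldots,x^k):=\sum_{i_1<\cdots<i_k}\pm x^1_{i_1}\cdots x^k_{i_k}.
$$
For fixed unit vectors, $\mathbb P(|L|>s)\le2e^{-s^2/2}$. The unit sphere has a $(2k)^{-1}$-net of at most
$(1+4k)^n$ points, and the norm of $L$ is at most twice its maximum on this net.
Hence, for some choice of signs, the norm of $L$ is at most $C\sqrt n$.
The polynomial $Q(x):=L(x,\ldots,x)$ then satisfies $|\partial_e^jQ(x)|\le C\sqrt n$ for
$|x|\le2$, $|e|=1$, $j\le k$, whereas $|\nabla^kQ|^2=k!\binom nk\ge cn^k$.
Let $f(x):=Q(x)\chi(|x|^2)$, where $\chi$ is a fixed smooth function equal to $1$ on $[0,1]$ and to $0$ on
$[4,\infty)$. If $v$ is the volume of the unit ball, then
$$
\|\nabla^kf\|_p\ge cn^{k/2}v^{1/p},\qquad\|\partial_e^kf\|_p\le C\sqrt n\,(2^nv)^{1/p}\le C\sqrt n\,v^{1/p}.
$$
By Lemma \ref{L-elem}(ii), $M_k(n,p)\ge cn^{(k-1)/2}$.
\end{proof}

For $0<\alpha<k$, the class $B^\alpha_{p,\theta}(\R^n)$ consists of those $f\in L^p(\R^n)$ for which
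the norm $\|f\|_{\alpha,p,\theta}$ of $s^{-\alpha}\omega_{k,p}(f,s)$ in $L^\theta((0,\infty),ds/s)$ is finite.
Let $V^{p,\theta,\alpha}(f)$ be the same norm of $s^{-\alpha}\sigma_{k,p}(f,s)$.
Theorem \ref{T-main} and \eqref{dil} with $\delta=\varepsilon\sqrt{n+p}$ give the following.

\begin{corollary}
Let $0<\alpha<k$ and $p,\theta\in[1,\infty]$. A function $f\in L^p(\R^n)$ belongs to
$B^\alpha_{p,\theta}(\R^n)$ precisely when $V^{p,\theta,\alpha}(f)<\infty$, and
$$
2^{\alpha-k}\|f\|_{\alpha,p,\theta}\le V^{p,\theta,\alpha}(f)\le
C\min\bigl\{n^{(k-1)/2}\sqrt{1+n/p},\,(n+p)^{\alpha/2}\bigr\}\|f\|_{\alpha,p,\theta}.
$$
\end{corollary}

\section{Besov classes of arbitrary order on Gaussian spaces}

Let $\gamma$ be a centered Radon Gaussian measure on a locally convex space $X$, and let $1\le p<\infty$.
If $l=(l_1,\ldots,l_n)$ is a system of continuous linear functionals orthonormal in $L^2(\gamma)$,
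then $l$ maps $\gamma$ to $\gamma_n$. For $f\in L^p(\gamma)$ we denote by $\E_lf$ the function on $\R^n$
such that $(\E_lf)\circ l$ is the conditional expectation of $f$ given $l$.

\begin{definition}
For $f\in L^p(\gamma)$ let
$$
\sigma^\gamma_{k,p}(f,\varepsilon):=\sup_l\sigma^{\gamma_n}_{k,p}(\E_lf,\varepsilon),
$$
the supremum being taken over all finite orthonormal systems. For $0<\varepsilon\le1/2$, define
$a^\gamma_{k,p}(f,\varepsilon)$ by the formulas of Definition \ref{D-a} with
$\mathbf m=\gamma^{\otimes(2k+1)}$ and $\rho=\sqrt{1-\varepsilon^2}$.
\end{definition}

In other words, $\sigma^\gamma_{k,p}$ is obtained by testing $f$ against cylindrical tensor fields.
For $k=1$ we recover the moduli of \cite{Kos}: $\sigma^\gamma_{1,p}=\sigma_{\gamma,p}$, and
$a^\gamma_{1,p}(f,\varepsilon)=a_{\gamma,p}(f,t)$ with $e^{-t}=1-\varepsilon^2$.

\begin{theorem}\label{T-gauss}
For all $k\in\mathbb{N}$, $p\in[1,\infty)$, $f\in L^p(\gamma)$ and $0<\varepsilon\le1/2$ one has
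$$
cp^{-k/2}a^\gamma_{k,p}(f,\varepsilon)\le\sigma^\gamma_{k,p}(f,\varepsilon)\le Ca^\gamma_{k,p}(f,\varepsilon),
$$
where $c$ and $C$ depend only on $k$.
\end{theorem}

\begin{proof}
Fix a system $l$ and let $e_1,\ldots,e_n$ be the biorthogonal vectors in the Cameron--Martin space.
Under $\gamma$, the vector $x^\perp:=x-\sum l_i(x)e_i$ is independent of $l(x)$.
Under $\mathbf m$, each $x_S^\perp$ has the law of $x^\perp$ and is independent of
$l(y)$, $l(z_i)$, $l(z_i')$, $1\le i\le k$. Hence the conditional expectation of $Df$ given these
variables is $D(\E_lf)$. It follows that
$a^{\gamma_n}_{k,p}(\E_lf,\varepsilon)\le a^\gamma_{k,p}(f,\varepsilon)$, and Theorem \ref{T-core} gives the upper bound.

Now let $l$ run through the initial segments of an orthonormal basis of the closure of $X^*$ in $L^2(\gamma)$,
chosen in $X^*$. Then $(\E_lf)\circ l\to f$ in $L^p(\gamma)$, so
$a^{\gamma_n}_{k,p}(\E_lf,\varepsilon)\to a^\gamma_{k,p}(f,\varepsilon)$.
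The lower bound also follows from Theorem \ref{T-core}.
\end{proof}

The factor $p^{-k/2}$ cannot be improved. Indeed, for $f(x)=x^k$ on the real line we have
$a^{\gamma_1}_{k,p}(f,\varepsilon)=k!\,(\varepsilon m_p\sqrt{2/k})^k$, while
$\sigma^{\gamma_1}_{k,p}(f,\varepsilon)\le k!\,\varepsilon^k$ by \eqref{Kfun}.
For $k=1$ the dependence on $p$ can be moved entirely into the time variable.

\begin{theorem}\label{T-gauss1}
There is an absolute constant $C$ such that, for all $p\in[1,\infty)$, $f\in L^p(\gamma)$ and $\varepsilon>0$,
$$
2^{-1}a_{\gamma,p}(f,\varepsilon^2/p)\le\sigma_{\gamma,p}(f,\varepsilon)\le Ca_{\gamma,p}(f,\varepsilon^2/p).
$$
\end{theorem}

\begin{proof}
The left inequality is a consequence of the first bound in \eqref{K2}, because $m_p\le\sqrt p$.
For the right one, conditioning as in the previous proof and approximating,
we may assume that $\gamma=\gamma_n$ and that $f$ is bounded.
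Let $t>0$ and $s:=\sqrt{1-e^{-2t}}$. Let $g_0$ be the function from Lemma \ref{L-quant} for $f(s\,\cdot)$,
and put $g(x):=g_0(e^{-t}x/s)$. Taking $b=f(x)$ and using \eqref{Kfun}, we obtain
$$
\sigma_{\gamma,p}(f,\varepsilon)\le\Bigl(C+\frac{\varepsilon}{m_p\sqrt{e^{2t}-1}}\Bigr)a_{\gamma,p}(f,t).
$$
For $t=\varepsilon^2/p$ the factor in parentheses is bounded by an absolute constant.
\end{proof}

Finally, let $\alpha>0$, $\theta\in[1,\infty]$ and $k:=\lfloor\alpha\rfloor+1$.
Denote by $V_\gamma^{p,\theta,\alpha}(f)$ and $A_\gamma^{p,\theta,\alpha}(f)$ the norms in
$L^\theta((0,1/2],ds/s)$ of $s^{-\alpha}\sigma^\gamma_{k,p}(f,s)$ and $s^{-\alpha}a^\gamma_{k,p}(f,s)$,
respectively. We define the Besov class $B^\alpha_{p,\theta}(\gamma)$ as the set of all $f\in L^p(\gamma)$ with
$V_\gamma^{p,\theta,\alpha}(f)<\infty$. For $\alpha<1$ this is the class introduced in \cite{Kos},
since $\sigma_{\gamma,p}(f,s)\le\|f\|_p$. Theorem \ref{T-gauss} yields its description by differences.

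\begin{corollary}
Let $\alpha>0$, $p\in[1,\infty)$ and $\theta\in[1,\infty]$. A function $f\in L^p(\gamma)$ belongs to
$B^\alpha_{p,\theta}(\gamma)$ precisely when $A_\gamma^{p,\theta,\alpha}(f)<\infty$, and
$$
cp^{-k/2}A_\gamma^{p,\theta,\alpha}(f)\le V_\gamma^{p,\theta,\alpha}(f)\le CA_\gamma^{p,\theta,\alpha}(f).
$$
\end{corollary}

\end{document}
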